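\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem{pr}[te]{Proposition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{re}[te]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\I{{\mathbb I}}
\def\Nc{{\mathcal N}}
\def\Pc{{\mathcal P}}
\def\dist{{\operatorname{dist}}}

\begin{document}

\title[A short proof of the $L^{10}$ decoupling]{A short proof of the sharp $L^{10}$ decoupling for the twisted cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jung's sharp $l^{10}(L^{10})$ decoupling for the moment curve in $\R^3$. We derive it from the canonical decouplings for the parabola, the cone and the moment curve, by using one square function as a weight in H\"older's inequality. The proof needs no wave packets, pigeonholing or incidence estimates.
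\end{abstract}

\maketitle

\section{Introduction}

Write $\gamma(t)=(t,t^2,t^3)$ and $\Gamma=\gamma([0,1])$. For $R\ge1$, consider the neighborhood
$$\Nc_\Gamma(R^{-1})=\{\gamma(t)+(0,s_2,s_3):\ t\in[0,1],\ s_2^2+s_3^2\le R^{-2}\}.$$
We cut $[0,1]$ into intervals of length $\delta$ and call this family $\I_\delta$. For an interval $J$, the operator $\Pc_J$ restricts the Fourier transform to $J\times\R^2$.

A function with spectrum in $\Nc_\Gamma(R^{-1})$ decouples into intervals of the canonical length $R^{-1/3}$ for all $2\le p\le12$, by the theorem of Bourgain, Demeter and Guth \cite{BDG}. For the shorter length $R^{-1/2}$, the range for $l^p(L^p)$ decoupling is smaller. Projection to the parabola and \cite{BD} give $p\le6$, and the bilinear argument of \cite{BD2} gives $p\le8$. Exponential sums show that one cannot go beyond $p=10$. Demeter, Guth and Wang \cite{DGW} reached this exponent for periodic exponential sums, and Jung \cite{J} reached it for arbitrary functions. Our purpose is to give a simpler proof of his theorem.

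\begin{te}[Jung]
\label{te:main}
Let $2\le p\le10$ and $\epsilon>0$. Every $F:\R^3\to\C$ with $\widehat F$ supported in $\Nc_\Gamma(R^{-1})$ satisfies
$$\|F\|_{L^p(\R^3)}\lesssim_{p,\epsilon}R^{\frac12(\frac12-\frac1p)+\epsilon}\Big(\sum_{J\in\I_{R^{-1/2}}}\|\Pc_JF\|_{L^p(\R^3)}^p\Big)^{\frac1p}.$$
\end{te}

We know of two earlier proofs. The one in \cite{J} decomposes $F$ into wave packets at two scales and pigeonholes both decompositions. It then combines refined decoupling and small cap decoupling for the parabola with incidence estimates for planks, tubes and plates. The second, due to Guth and Maldague \cite{GM}, gives a more general theorem. It is a high--low argument that prunes wave packets at about $1/\epsilon$ scales and relies on small cap decoupling for the cone. That method has been developed further by Maldague and Oh \cite{MO}, Glidewell \cite{Gl}, Jeong and Oh \cite{JO}, and Roy \cite{Roy}. The last of these papers uses a streamlined version to prove a weighted estimate for the caps considered here.

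Here is our argument in outline. By interpolation, we may assume that $\|\Pc_JF\|_\infty\le1$ and aim for the bound $\int|F|^{10}\lesssim_\epsilon R^{2+\epsilon}E$, where $E=\sum_J\|\Pc_JF\|_2^2$. Let $F_1,F_2,F_3$ be the parts of $F$ over three separated arcs, and let $G$ be a local average of $\sum_{I\in\I_{R^{-1/3}}}|\Pc_IF|^2$. A trilinear reduction leaves us with the left side of
\begin{equation}
\label{eq:holder}
\int|F|^8|F_1F_2F_3|^{\frac23}\le\Big(\int\frac{|F|^{12}}{G^3}\Big)^{\frac23}\Big(\int|F_1F_2F_3|^2G^6\Big)^{\frac13},
\end{equation}
which is an instance of H\"older's inequality. Up to factors $R^\epsilon$, the first integral on the right is at most $RE$, by the canonical decouplings for $\Gamma$ and the parabola. The second is $O(\int G^9)$ by Plancherel's identity. Finally $\int G^9\lesssim_\epsilon R^{4+\epsilon}E$, by the canonical decouplings for the cone and the parabola. These bounds multiply to $R^{2+\epsilon}E$.

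Several ideas here come from earlier work. Combining a trilinear $L^6$ estimate with refined $L^{12}$ decoupling at scale $R^{-1/3}$ is the scheme of \cite{DGW} and \cite{J}. Our bound for $\int|F|^{12}G^{-3}$ is a form of the refined decoupling of \cite{GIOW,DGW}, and we prove it by a version of their induction on scales. Other weighted forms appear in \cite{CIW,CLPY}. Applying cone decoupling to the high frequencies of a square function is the central idea of \cite{GM}, where the use of decoupling in place of orthogonality is credited to Hong Wang. It also appears in \cite{Gl,JO,Roy}, and the underlying geometry of planks goes back to \cite{GWZ}. The normalization and the treatment of low frequencies follow \cite{GMW}, and the trilinear reduction is that of Bourgain and Guth \cite{BG}.

What we add is the choice of weights in \eqref{eq:holder}. It reduces the problem to a single moment of a single square function, formed from the original $F$. Canonical decoupling is enough to estimate this moment sharply. Apart from classical interpolation, the only results we quote are the three canonical decouplings in Theorem \ref{te:dec}.

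\section{Notation}

Integrals and norms are over $\R^3$ unless stated otherwise, and $e(t)=e^{2\pi it}$. The relation $X\lesssim Y$ means that $X/Y$ is bounded by an absolute constant. Subscripts list any parameters on which the constant may depend, and $X\sim Y$ means $X\lesssim Y\lesssim X$.

The letters $L$ and $M$ denote numbers in $\{1,2,4,\dots\}$, and $N=LM$. We write $X\lessapprox Y$ if $X\lesssim_\epsilon N^\epsilon Y$ for every $\epsilon>0$. From now on, $I$ ranges over $\I_{1/L}$ and $J$ ranges over $\I_{1/N}$, so each $I$ contains $M$ intervals $J$. Theorem \ref{te:main} corresponds to $L=M^2\sim R^{1/3}$. We keep $L$ and $M$ independent because rescaling changes $L$ and preserves $M$.

For an interval $H=[c,c+\delta]\subset[0,1]$, put $c_H=c$ and
\begin{gather*}
A_H\eta=(\delta\eta_1,\ 2c\delta\eta_1+\delta^2\eta_2,\ 3c^2\delta\eta_1+3c\delta^2\eta_2+\delta^3\eta_3),\\
\Phi_H(\eta)=\gamma(c)+A_H\eta.
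\end{gather*}
Then $\|A_H\|\lesssim\delta$, $\|A_H^{-1}\|\lesssim\delta^{-3}$ and $\Phi_H(\gamma(t))=\gamma(c+\delta t)$. An affine map is determined by its values on $\Gamma$, so the last identity gives
\begin{equation}
\label{eq:comp}
\Phi_{U}=\Phi_H\circ\Phi_{U'}\quad\text{for intervals }U\subset H,\quad\text{where }U'=\frac{U-c}{\delta}.
\end{equation}
The \emph{rescaling of $f$ from $H$} is the function $f^H$ defined by
$$f(x)=e(\gamma(c)\cdot x)\,f^H(A_H^Tx).$$
Its spectrum is the image of the spectrum of $f$ under $\Phi_H^{-1}$.

\section{A few preliminaries}

\subsection{Planks and small caps}

With $C_1=200$, define the planks $\Theta_I$ and the small caps $\theta_J$ by
$$\Theta_I=\Phi_I([-C_1,C_1]^3),\qquad\theta_J=\Phi_J\big([-24,24]^2\times[-24M^3,24M^3]\big).$$
If $J\subset I$, then $\theta_J\subset\Theta_I$. To see this, apply \eqref{eq:comp} with $H=I$ and $U=J$, and note that $|J'|=1/M$. Also by \eqref{eq:comp}, if $H\in\I_{1/K}$ with $K\le L$ dyadic, then $\Phi_H^{-1}$ takes the planks and small caps over $H$ exactly to those with parameters $(L/K,M)$.

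\begin{de}
A family of functions $F_J\in L^2(\R^3)$ is admissible if each $\widehat{F_J}$ is supported in $\theta_J$ and $\|F_J\|_\infty\le1$. For such a family and a dyadic interval $H$ of length at least $1/N$, we write
$$F=\sum_JF_J,\qquad F_H=\sum_{J\subset H}F_J,\qquad E=\sum_J\|F_J\|_2^2.$$
\end{de}

\subsection{Decouplings}

\begin{te}[Canonical decouplings]
\label{te:dec}
Let $C\ge1$ and let $\delta\le1$ be dyadic. For $H\in\I_\delta$, let $f_H\in L^2(\R^3)$ have compact spectrum. The inequality
$$\Big\|\sum_Hf_H\Big\|_p\lesssim_{C,\epsilon}\delta^{-\epsilon}\Big(\sum_H\|f_H\|_p^2\Big)^{\frac12}$$
holds in each of the following cases.
\begin{itemize}
\item[(D1)] $p=6$, and $\widehat{f_H}$ is supported in $\Phi_H([-C,C]^2\times\R)$.
\item[(D2)] $p=6$, and $\widehat{f_H}$ is supported in
$$\{a(\gamma'(t)+(0,0,v)):\ C^{-1}\le|a|\le C,\ \dist(t,H)\le C\delta,\ |v|\le C\delta^2\}.$$
\item[(D3)] $p=12$, and $\widehat{f_H}$ is supported in $\Phi_H([-C,C]^3)$.
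\end{itemize}
\end{te}

Case (D1) is decoupling for the parabola \cite[Theorem 1.1]{BD}, applied for each fixed $x_3$ and followed by Minkowski's inequality. Case (D2) is decoupling for the cone \cite[Theorem 1.2]{BD}, since the vectors $a\gamma'(t)$ lie on $4\xi_1\xi_3=3\xi_2^2$, a linear image of the circular cone. Case (D3) is the theorem of \cite{BDG}; see \cite{GLYZ} for the formulation with planks and a short proof. As usual, a fixed enlargement $C$ is handled by splitting $\I_\delta$ into $O_C(1)$ sparse families.

Let $(F_J)$ be admissible. The small caps have bounded overlap, so
\begin{equation}
\label{eq:L2}
\sum_I\|F_I\|_2^2\lesssim E.
\end{equation}
By (D1) with $\delta=1/N$, H\"older's inequality and $\|F_J\|_6^6\le\|F_J\|_2^2$, we also have
\begin{equation}
\label{eq:L6}
\sum_I\|F_I\|_6^6\lessapprox M^2E,\qquad\|F\|_6^6\lessapprox N^2E.
\end{equation}

\subsection{The square function}
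\label{ss:G}

Suppose that each $F_I\in L^2(\R^3)$ has spectrum in $\Theta_I$. This is the case when $F_I$ comes from an admissible family. Define
$$w_I(x)=|\det A_I|\,(1+|A_I^Tx|)^{-4},\qquad G_I=|F_I|^2*w_I,\qquad G=\sum_IG_I.$$
Note that $\|w_I\|_1\sim1$, and that $G_I>0$ everywhere unless $F_I=0$.

\begin{lem}
The functions $G_I$ have the following properties.
\begin{itemize}
\item[(G1)] $\widehat{G_I}$ is supported in $A_I([-2C_1,2C_1]^3)$.
\item[(G2)] $|F_I|^2\lesssim G_I$.
\item[(G3)] $G_I(x+y)\lesssim(1+|y|/L)^4G_I(x)$ for all $x,y\in\R^3$.
\end{itemize}
\end{lem}

\begin{proof}
The spectrum of $|F_I|^2$ lies in $\Theta_I-\Theta_I$, which gives (G1). Fix a Schwartz function $\kappa$ with $\widehat\kappa=1$ on $[-2C_1,2C_1]^3$, and let $\kappa_I(x)=|\det A_I|\kappa(A_I^Tx)$. Then $|F_I|^2=|F_I|^2*\kappa_I$ and $|\kappa_I|\lesssim w_I$, which gives (G2). Finally, (G3) follows from $w_I(z+y)\le(1+|A_I^Ty|)^4w_I(z)$ and $\|A_I\|\lesssim1/L$.
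\end{proof}

\section{An $L^6$ inequality for planks centered at the origin}

The planks in (G1) all pass through the origin. At a fixed distance from it, they lie close to a cone, and this lets us decouple them.

\begin{lem}
\label{le:cone}
Let $C\ge1$ and let $\rho\le1$ be dyadic. Suppose that each $h_I\in L^2(\R^3)$ has spectrum in
$$\{A_I\eta:\ \rho\le|\eta_1|\le C\rho,\ |\eta_2|\le C,\ |\eta_3|\le C\}.$$
Then
$$\Big\|\sum_Ih_I\Big\|_6^6\lesssim_{C,\epsilon}L^{2+\epsilon}\rho^{-3}\sum_I\|h_I\|_6^6.$$
\end{lem}

\begin{proof}
If $\rho L\le1$, H\"older's inequality gives the constant $L^5\le L^2\rho^{-3}$. Otherwise put $\delta=(\rho L)^{-1}$, so that $1/L\le\delta<1$. For $\eta$ as above,
$$\frac L\rho A_I\eta=\frac{\eta_1}\rho\big(\gamma'(c_I+b)+(0,0,v)\big),\quad\text{where}\quad b=\frac{\eta_2}{2L\eta_1},\quad v=\frac{\eta_3}{L^2\eta_1}-3b^2.$$
Here $|b|\lesssim_C\delta$ and $|v|\lesssim_C\delta^2$. After an isotropic dilation, the functions $h_H=\sum_{I\subset H}h_I$ with $H\in\I_\delta$ therefore satisfy (D2). There are $\delta^{-1}$ intervals $H$, and each contains $\rho^{-1}$ intervals $I$. Two applications of H\"older's inequality give
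$$\Big\|\sum_Hh_H\Big\|_6^6\lesssim_{C,\epsilon}L^\epsilon\delta^{-2}\sum_H\|h_H\|_6^6\le L^\epsilon\delta^{-2}\rho^{-5}\sum_I\|h_I\|_6^6,$$
and $\delta^{-2}\rho^{-5}=L^2\rho^{-3}$.
\end{proof}

\section{Proof of the main theorem}

We will deduce Theorem \ref{te:main} from the following estimate. Write
$$B(L)=L^4M^4+L^3M^6.$$

\begin{te}
\label{te:bounded}
For all $L$ and $M$, every admissible family satisfies
$$\int|F|^{10}\lessapprox B(L)E.$$
\end{te}

\subsection{Reduction to admissible families}
\label{ss:interp}

\begin{proof}[Proof of Theorem \ref{te:main}, assuming Theorem \ref{te:bounded}]
Let $M$ be the largest power of two with $M^6\le R$, and take $L=M^2$. Then $N=M^3$, $N^2\le R<64N^2$ and $B(L)=2N^4$.

Let $\frac12\theta_J$ be the concentric copy of $\theta_J$ of half the size. Taking affine images of one bump function, we obtain functions $\beta_J$ whose Fourier transforms equal $1$ on $\frac12\theta_J$ and are supported in $\theta_J$. The norms $\|\beta_J\|_1$ all equal one absolute constant $C_2$. For a function $f=(f_J)$ on the measure space $\I_{1/N}\times\R^3$, define
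$$Tf=\sum_Jf_J*\beta_J.$$
Clearly $\|T\|_{2\to2}\lesssim1$ and $\|T\|_{\infty\to\infty}\lesssim N$. If $f=1_Y$ for a set $Y$ of finite measure, then the family $C_2^{-1}f_J*\beta_J$ is admissible and has $E\le|Y|$. Theorem \ref{te:bounded} gives
$$\|T1_Y\|_{10}\lessapprox N^{\frac25}|Y|^{\frac1{10}}.$$

We use the restricted type form of the Marcinkiewicz theorem \cite[Theorem 1.4.19]{Gr}. It says that the bounds $\|T1_Y\|_2\le a_0|Y|^{1/2}$ and $\|T1_Y\|_{10}\le a_1|Y|^{1/10}$ imply $\|T\|_{p\to p}\lesssim_pa_0^{1-\vartheta}a_1^\vartheta$ for $2<p<10$, where $\vartheta=\frac52(\frac12-\frac1p)$. Thus
\begin{equation}
\label{eq:T}
\|T\|_{p\to p}\lesssim_{p,\epsilon}N^{\frac12-\frac1p+\epsilon}
\end{equation}
for $2\le p<10$. Riesz--Thorin interpolation between $q<10$ and $\infty$ then gives $\|T\|_{10\to10}\lesssim_{q,\epsilon}N^{\frac9{10}-\frac q{20}+\epsilon}$. Taking $q$ close to $10$, we get \eqref{eq:T} for $p=10$ as well.

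Now let $F$ be as in Theorem \ref{te:main}. Let $f_J$ be the sum of the functions $\Pc_{\tilde J}F$ over the $O(1)$ intervals $\tilde J\in\I_{R^{-1/2}}$ whose left endpoint lies in $[c_J,c_J+1/N)$. Each point in the spectrum of $f_J$ has the form $\gamma(t)+(0,s_2,s_3)$, with $0\le t-c_J\le2/N$ and $|s_2|,|s_3|\le N^{-2}$. Its image under $\Phi_J^{-1}$ is
$$\gamma(N(t-c_J))+\big(0,\ N^2s_2,\ N^3(s_3-3c_Js_2)\big).$$
The three coordinates are bounded by $2$, $5$ and $8+4N\le12M^3$, so the point lies in $\frac12\theta_J$. Hence $F=Tf$, and Theorem \ref{te:main} follows from \eqref{eq:T}.
\end{proof}

\subsection{Trilinear to linear reduction}

Fix $K_0=2^{11}$.

\begin{te}
\label{te:tri}
Let $L\ge K_0$, and let $H_1,H_2,H_3\in\I_{1/K_0}$ be distinct and pairwise non-adjacent. Every admissible family satisfies
$$\int|F|^8|F_{H_1}F_{H_2}F_{H_3}|^{\frac23}\lessapprox B(L)E.$$
\end{te}

\begin{proof}[Proof of Theorem \ref{te:bounded}, assuming Theorem \ref{te:tri}]
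Fix $M$, and let $D(L)$ be the best constant in $\int|F|^{10}\le D(L)E$ for admissible families. From $|F|\le N$ and \eqref{eq:L6} we get $D(L)\lessapprox N^6$. This proves the theorem for $L<K_0$.

Let $L\ge K_0$. At a point $x$, call $H\in\I_{1/K_0}$ large if $|F_H(x)|\ge|F(x)|/(2K_0)$. If at most four intervals are large, then $|F(x)|\le\frac12|F(x)|+4\max_H|F_H(x)|$. If at least five are large, then three of them are pairwise non-adjacent. In both cases
$$|F|^{10}\le8^{10}\sum_H|F_H|^{10}+(2K_0)^2\sum_{H_1,H_2,H_3}|F|^8|F_{H_1}F_{H_2}F_{H_3}|^{\frac23},$$
where the last sum is over the $O(1)$ triples allowed in Theorem \ref{te:tri}.

The rescalings $F_J^H$ with $J\subset H$ form an admissible family with parameters $(L/K_0,M)$. Hence $\int|F_H|^{10}\le D(L/K_0)\sum_{J\subset H}\|F_J\|_2^2$, and
$$D(L)\le2^{30}D(L/K_0)+C_\epsilon N^\epsilon B(L).$$
Take $C_\epsilon$ large enough that $D(L)\le C_\epsilon N^\epsilon B(L)$ for $L<K_0$. Since $B(L/K_0)\le2^{-33}B(L)$, induction on $L$ gives $D(L)\le2C_\epsilon N^\epsilon B(L)$.
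\end{proof}

\subsection{Proof of the trilinear estimate}

We need two propositions about the square function $G$ of Section \ref{ss:G}. The first takes us from $[0,1]$ to the intervals $I$.

\begin{pr}
\label{pr:weighted}
Suppose that the functions $F_I\in L^2(\R^3)$ have spectra in $\Theta_I$ and are not all zero. Then $F=\sum_IF_I$ satisfies
$$\int\frac{|F|^{12}}{G^3}\lesssim_\epsilon L^{2+\epsilon}\sum_I\|F_I\|_6^6.$$
\end{pr}

The second takes the place of the incidence estimates in \cite{J}.

\begin{pr}
\label{pr:G9}
Every admissible family satisfies
$$\int G^9\lessapprox(L^8M^8+L^5M^{14})E.$$
\end{pr}

Both are proved below, after we have used them.

\begin{proof}[Proof of Theorem \ref{te:tri}]
We may assume that $F\ne0$ and that $H_1,H_2,H_3$ are in increasing order. We first show that
\begin{equation}
\label{eq:plancherel}
\int|F_{H_1}F_{H_2}F_{H_3}|^2G^6\lesssim\int G^9.
\end{equation}
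Expand
$$F_{H_1}F_{H_2}F_{H_3}G^3=\sum_{I_1\subset H_1}\sum_{I_2\subset H_2}\sum_{I_3\subset H_3}F_{I_1}F_{I_2}F_{I_3}G^3.$$
By (G1), each term has spectrum in a ball of radius $O(1/L)$ centered at $\gamma(c_{I_1})+\gamma(c_{I_2})+\gamma(c_{I_3})$.

These balls have bounded overlap. Indeed, for $s_k,t_k\in H_k$ we can write
$$\sum_{k=1}^3\big(\gamma(s_k)-\gamma(t_k)\big)=\sum_{k=1}^3(s_k-t_k)V_k,$$
where $V_k=O(1)$ is the average of $\gamma'$ between $t_k$ and $s_k$. The determinant of $(V_1,V_2,V_3)$ is an average of the numbers $6(u_2-u_1)(u_3-u_1)(u_3-u_2)$ with $u_k\in H_k$, so it is at least $6K_0^{-3}$. The displayed sum thus has length $\gtrsim\max_k|s_k-t_k|$, and the centers of the balls are $\gtrsim1/L$ apart.

Plancherel's identity and (G2) now give
$$\int|F_{H_1}F_{H_2}F_{H_3}|^2G^6\lesssim\int\Big(\sum_I|F_I|^2\Big)^3G^6\lesssim\int G^9,$$
which is \eqref{eq:plancherel}.

By Proposition \ref{pr:weighted} and \eqref{eq:L6}, we have $\int|F|^{12}G^{-3}\lessapprox L^2M^2E$. We insert this, \eqref{eq:plancherel} and Proposition \ref{pr:G9} into H\"older's inequality \eqref{eq:holder}, and obtain
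\begin{align*}
\int|F|^8|F_{H_1}F_{H_2}F_{H_3}|^{\frac23}&\lessapprox(L^2M^2)^{\frac23}(L^8M^8+L^5M^{14})^{\frac13}E\\
&\le(L^4M^4+L^3M^6)E.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition \ref{pr:weighted}}

\begin{proof}
Let $D_1(L)$ be the best constant in $\int|F|^{12}G^{-3}\le D_1(L)\sum_I\|F_I\|_6^6$. By the Cauchy--Schwarz inequality and (G2) we have $|F|^2\lesssim LG$. Therefore $|F|^{12}G^{-3}\lesssim L^3|F|^6\le L^8\sum_I|F_I|^6$, and $D_1(L)\lesssim L^8$.

We will show that for dyadic $K\ge2$ and $L\ge K^3$,
\begin{equation}
\label{eq:rec}
D_1(L)\le C_\epsilon K^{2+\epsilon}D_1(L/K),
\end{equation}
with $C_\epsilon$ independent of $K$ and $L$. This suffices: choosing $K$ with $K^\epsilon\ge C_\epsilon$ and iterating gives $D_1(L)\lesssim K^{24}L^{2+2\epsilon}$.

For $H\in\I_{1/K}$, put $F_H=\sum_{I\subset H}F_I$ and $G_H=\sum_{I\subset H}G_I$. We omit those $H$ for which all these $F_I$ vanish, so that $G_H>0$. Fix a Schwartz function $\psi$ with spectrum in the unit ball and $\|\psi\|_{12}=1$, and let $W(y)=K^{-9}|\psi(K^{-3}y)|^{12}$.

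Let $g$ be $G$ or one of the $G_H$. Since $L\ge K^3$, (G3) shows that $g(x+y)/g(x)$ and its reciprocal are $O((1+|y|/K^3)^4)$. Hence $\int W(y)g(x+y)^{-3}dy\sim g(x)^{-3}$, uniformly in $K$. By Fubini's theorem,
\begin{equation}
\label{eq:avg}
\int(u*W)\,g^{-3}\sim\int u\,g^{-3}\qquad\text{for all }u\ge0.
\end{equation}

For fixed $x$, the function $y\mapsto F_H(y)\psi(K^{-3}(x-y))$ has spectrum in $\bigcup_{I\subset H}\Theta_I+B(0,K^{-3})$. By \eqref{eq:comp} and $\|A_H^{-1}\|\lesssim K^3$, this set lies in $\Phi_H([-C,C]^3)$ for an absolute constant $C$. We apply (D3), and then H\"older's inequality with exponents $3,2,6$. Writing $u_H=|F_H|^{12}*W$, we find that at every point $x$,
\begin{align*}
|F|^{12}*W&\lesssim_\epsilon K^\epsilon\Big(\sum_H1\cdot G_H^{\frac12}\cdot(u_HG_H^{-3})^{\frac16}\Big)^6\\
&\le K^{2+\epsilon}G^3\sum_Hu_HG_H^{-3}.
\end{align*}
Divide by $G^3$, integrate, and use \eqref{eq:avg} on both sides. This gives
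$$\int\frac{|F|^{12}}{G^3}\lesssim_\epsilon K^{2+\epsilon}\sum_H\int\frac{|F_H|^{12}}{G_H^3}.$$

Finally, we rescale from $H$. For $I\subset H$, the function $F_I^H$ has spectrum in $\Theta_{I'}$, where $I'\in\I_{K/L}$ is as in \eqref{eq:comp}. Since $A_I=A_HA_{I'}$, we have $G_I(x)=(|F_I^H|^2*w_{I'})(A_H^Tx)$. So a change of variables gives
$$\int\frac{|F_H|^{12}}{G_H^3}\le D_1(L/K)\sum_{I\subset H}\|F_I\|_6^6.$$
Summing over $H$ proves \eqref{eq:rec}.
\end{proof}

\subsection{Proof of Proposition \ref{pr:G9}}

\begin{proof}
Let $\phi$ be smooth, equal to $1$ on $[-2C_1,2C_1]$, and zero outside $[-4C_1,4C_1]$. Let $S_\rho$ be the Fourier multiplier with symbol $\phi(L\xi_1/\rho)$. It is bounded on $L^q$ for $1\le q\le\infty$, uniformly in $\rho$ and $L$. Put $\Delta_\rho=S_\rho-S_{\rho/2}$. By (G1) we have $S_1G=G$, so
\begin{equation}
\label{eq:LP}
G=S_{1/M}G+\sum_{\substack{1/M<\rho\le1\\\rho\text{ dyadic}}}\Delta_\rho G.
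\end{equation}

We first bound these pieces in $L^\infty$. Let $\rho\ge1/M$, and expand
$$G_I=\sum_{J_1,J_2\subset I}(F_{J_1}\overline{F_{J_2}})*w_I.$$
Each term is $O(1)$ in $L^\infty$. On its spectrum, $\xi_1=c_{J_1}-c_{J_2}+O(1/N)$, so $S_\rho$ annihilates it unless $|c_{J_1}-c_{J_2}|\lesssim\rho/L=\rho M/N$. This leaves $O(\rho M^2)$ pairs in each $I$, and hence
\begin{equation}
\label{eq:sup}
\|S_\rho G\|_\infty\lesssim\rho LM^2.
\end{equation}

For the first term in \eqref{eq:LP}, we combine \eqref{eq:sup} with \eqref{eq:L2} to get
$$\|S_{1/M}G\|_9^9\lesssim(LM)^8\|G\|_1\lesssim L^8M^8E.$$

For the other terms, (G1) shows that Lemma \ref{le:cone} applies to $h_I=\Delta_\rho G_I$, with $C=4C_1$. Since $|F_I|\le M$, we also have
$$\|\Delta_\rho G_I\|_6^6\lesssim\|F_I\|_{12}^{12}\le M^6\|F_I\|_6^6.$$
Together with \eqref{eq:L6}, this gives $\|\Delta_\rho G\|_6^6\lessapprox L^2\rho^{-3}M^8E$. Using \eqref{eq:sup} once more,
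$$\|\Delta_\rho G\|_9^9\le\|\Delta_\rho G\|_\infty^3\|\Delta_\rho G\|_6^6\lessapprox(\rho LM^2)^3L^2\rho^{-3}M^8E=L^5M^{14}E.$$
There are $1+\log_2M$ terms in \eqref{eq:LP}, so the triangle inequality proves the proposition. This completes the proof of Theorem \ref{te:main}.
\end{proof}

\begin{re}
Theorem \ref{te:bounded} holds for all $L$ and $M$. So the interpolation in Section \ref{ss:interp} gives $\|T\|_{10\to10}^{10}\lessapprox N^4+N^6L^{-3}$ in the same generality. With $L\sim R^{1/3}$ and $N\sim R^\beta$, this is the case $p=10$ of the theorem of Guth and Maldague \cite{GM}, for every $\frac13\le\beta\le1$.
\end{re}

\begin{thebibliography}{99}

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

\bibitem{BD2} J. Bourgain and C. Demeter, \emph{Decouplings for curves and hypersurfaces with nonzero Gaussian curvature}, J. Anal. Math. \textbf{133} (2017), 279--311.

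\bibitem{BDG} J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. (2) \textbf{184} (2016), 633--682.

\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

\bibitem{CIW} A. Carbery, M. Iliopoulou and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. \textbf{40} (2024), 1387--1418.

\bibitem{CLPY} A. Carbery, Z. K. Li, Y. Pang and P.-L. Yung, \emph{A weighted formulation of refined decoupling and inequalities of Mizohata--Takeuchi-type for the moment curve}, arXiv:2510.04345.

\bibitem{DGW} C. Demeter, L. Guth and H. Wang, \emph{Small cap decouplings}, with an appendix by D. R. Heath-Brown, Geom. Funct. Anal. \textbf{30} (2020), 989--1062.

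\bibitem{Gl} J. Glidewell, \emph{A continuum of small-cap decouplings and exponential sums for the moment curve in $\R^4$}, arXiv:2605.27065.

\bibitem{Gr} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Graduate Texts in Mathematics 249, Springer, 2014.

\bibitem{GLYZ} S. Guo, Z. K. Li, P.-L. Yung and P. Zorin-Kranich, \emph{A short proof of $\ell^2$ decoupling for the moment curve}, Amer. J. Math. \textbf{143} (2021), 1983--1998.

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. \textbf{219} (2020), 779--830.

\bibitem{GM} L. Guth and D. Maldague, \emph{Small cap decoupling for the moment curve in $\R^3$}, Anal. PDE \textbf{17} (2024), 3551--3588.

\bibitem{GMW} L. Guth, D. Maldague and H. Wang, \emph{Improved decoupling for the parabola}, J. Eur. Math. Soc. \textbf{26} (2024), 875--917.

\bibitem{GWZ} L. Guth, H. Wang and R. Zhang, \emph{A sharp square function estimate for the cone in $\R^3$}, Ann. of Math. (2) \textbf{192} (2020), 551--581.

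\bibitem{JO} S. Jeong and C. Oh, \emph{Amplitude dependent wave envelope type estimates for moment curves and applications}, arXiv:2611.26581.

\bibitem{J} H. Jung, \emph{A sharp $L^{10}$ decoupling for the twisted cubic}, arXiv:2011.10539.

\bibitem{MO} D. Maldague and C. Oh, \emph{On the small cap decoupling for the moment curve in $\R^3$}, arXiv:2411.18016.

\bibitem{Roy} H. Roy, \emph{A Mizohata--Takeuchi estimate for the cubic moment curve}, arXiv:2612.09672.

\end{thebibliography}

\end{document}
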